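\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\sS}{\mathscr S}
\newcommand{\sA}{\mathscr A}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\DeclareMathOperator{\oD}{D}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A pointwise approach to potential spaces]{A pointwise approach to potential spaces on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lie groups, Besov spaces, Triebel--Lizorkin spaces, finite differences}
\thanks{{\em Math Subject Classification} 46E35, 22E30, 43A15}

\begin{abstract}
Bruno, Peloso and Vallarino characterized by finite differences the Triebel--Lizorkin and Besov spaces of a sub-Laplacian with drift on a Lie group. We give a short proof of this result, which treats both scales at once by means of two pointwise inequalities. It uses only the upper Gaussian estimates for the heat kernel and the scalar maximal theorem. The same tools give short proofs of their density and isomorphism theorems.
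\end{abstract}
\maketitle

\section*{Introduction}

Fractional smoothness can be measured either through a semigroup or through the increments of a function. In Euclidean space, Strichartz~\cite{Str} showed that the Bessel potential spaces of order between $0$ and $1$ are described by ball averages of first differences, and similar descriptions hold for Triebel--Lizorkin and Besov spaces~\cite{Tri}. On unimodular Lie groups, the Sobolev case is due to Coulhon, Russ and Tardivel-Nachef~\cite{CRTN} and the Besov case to Feneuil~\cite{Fen}. Sobolev spaces on nonunimodular groups were treated in~\cite{BPTV}.

Let $G$ be a noncompact connected Lie group, and let $X_1,\dots,X_\ell$ be linearly independent left-invariant vector fields which generate its Lie algebra. Fix a right Haar measure $\rho$ and a continuous positive character $\chi$. The operator
\[
L=\Delta_\chi=-\sum_{j=1}^\ell\big(X_j^2+(X_j\chi)(e)X_j\big)
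\]
is essentially self-adjoint with respect to the measure $d\mu=\chi\,d\rho$, see~\cite{HMM}. Bruno, Peloso and Vallarino introduced the associated spaces $F^{p,q}_\alpha$ and $B^{p,q}_\alpha$ in~\cite{BPV1}. In~\cite{BPV2} they characterized these spaces by differences, proved that test functions are dense, and showed that the Bessel potentials are isomorphisms.\footnote{These are Theorems 3.1--3.2, 4.2 and 5.2 of the March 2019 arXiv version of~\cite{BPV2}.} The last two results have recently been extended to weighted subcoercive operators by Bruno, Calzi and Peloso~\cite{BCP}. Calzi~\cite{Cal} has extended the first one, following the procedure of~\cite{BPV2}.

Our main purpose is a simpler proof of the characterization by differences (Theorem~\ref{thm-diff}). In~\cite{BPV2} the two scales have separate proofs. The Triebel--Lizorkin one involves dyadic decompositions in both radius and time, the Fefferman--Stein inequality, and two-sided heat kernel bounds. Here all four norm inequalities come from two pointwise estimates, \eqref{point-1} and \eqref{point-2}, in which the same Hardy operator appears. No dyadic decomposition or lower bound is needed. The one vector-valued inequality that we use is derived in a few lines from the scalar maximal theorem.

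We then reprove the other two results (Theorems~\ref{thm-dens} and~\ref{thm-iso}). The original arguments rely on the norm equivalences, recursive characterization and interpolation theorem of~\cite{BPV1}, on the Littlewood--Paley--Stein $g$-function, and on the local Riesz transforms. None of these is used here. All the ranges of parameters in~\cite{BPV2} are covered, together with some endpoint cases. What we claim as new is the argument, not the statements.

Several ideas are borrowed. Reconstructing a function from its heat flow, and using the cancellation of the time derivative of the kernel, go back at least to~\cite{CRTN,Fen,BPV2}. Estimate~\eqref{point-2} exhibits a fractional Haj\l asz gradient in the sense of Koskela, Yang and Zhou~\cite{KYZ}; its relation to ball averages is studied in~\cite{GKZ}. Lemma~\ref{lem-vec} is a known form of Stein's inequality~\cite{SteinLP}, see~\cite{BPV1,BCP}, and we prove it by the factorization behind Calder\'on's product of lattices. The isomorphism argument is in the spirit of Kunstmann and Ullmann~\cite{KU}, and the binomial expansion at its end is from~\cite[Ch.~V, \S3.2]{SteinSI}.

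Section~\ref{sec-basic} contains the kernel estimates, and Section~\ref{sec-spaces} the definition of the spaces and two auxiliary inequalities. Differences, density and isomorphisms are treated in Sections~\ref{sec-diff}, \ref{sec-dens} and~\ref{sec-iso}, respectively.

\section{Basic facts and notation}\label{sec-basic}

Let $\delta$ be the modular function, so that $d\lambda=\delta\,d\rho$ is a left Haar measure. We write $L^p=L^p(\mu)$, with norm $\|\cdot\|_p$. The notation $a\lesssim b$ means $a\le Cb$ with $C$ independent of the functions and variables involved, and $a\approx b$ means $a\lesssim b\lesssim a$. Convolution is given by
\[
h*k(x)=\int_G h(xy^{-1})k(y)\,d\rho(y)=\int_G h(w)k(w^{-1}x)\,d\lambda(w).
\]
Since $\|h(\cdot\,y^{-1})\|_p=\chi(y)^{1/p}\|h\|_p$, we have
\begin{equation}\label{young}
\|h*k\|_p\le\|h\|_p\int_G|k|\,\chi^{1/p}\,d\rho,\qquad 1\le p\le\infty .
\end{equation}

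Let $|y|=|y^{-1}|$ be the Carnot--Carath\'eodory distance from $y$ to $e$. Put $B_r=\{|y|<r\}$ and $V(r)=\rho(B_r)$. There is $d>0$ such that $V(r)\approx r^d$ for $r\le1$, and $V$ grows at most exponentially~\cite{VSCC}. Every continuous positive character is bounded by $e^{C|y|}$ for some $C$. For $0<t\le1$ set
\[
\beta_t=V(\sqrt t)^{-1}\mathbf 1_{B_{\sqrt t}} .
\]
Then $|h|*\beta_t(x)$ is comparable to the $\mu$-average of $|h|$ on $xB_{\sqrt t}$. As $\mu$ is locally doubling, the Hardy--Littlewood theorem shows that
\begin{equation}\label{HL}
Mh=\sup_{0<t\le1}|h|*\beta_t\quad\text{is bounded on }L^p,\quad 1<p\le\infty .
\end{equation}

The operators $P_t=e^{-tL}$ form a symmetric Markov semigroup, and in particular they are contractions of every $L^p$. We have $P_th=h*p_t$, where $p_t\ge0$, $\int p_t\,d\rho=1$ and $\partial_tp_t=-Lp_t$. For every product $X_J=X_{j_1}\cdots X_{j_n}$ of length $|J|=n\ge0$ there is $b_J>0$ such that
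\begin{equation}\label{gauss}
|X_Jp_t(y)|\lesssim t^{-(d+|J|)/2}e^{-b_J|y|^2/t},\qquad 0<t\le1,\ y\in G .
\end{equation}
These are the classical small-time upper bounds; see~\cite[Theorem 1.1]{ER}, or~\cite[Ch.~IX]{VSCC} together with~\cite{HMM}. A character may be inserted on the right of~\eqref{gauss} at the cost of decreasing $b_J$.

Let $\cS$ be the space of smooth $\varphi$ such that $e^{n|x|}X_J\varphi(x)$ is bounded for all $n$ and $J$. Functions are identified with elements of its dual $\cS'$ by means of $\mu$. We use the routine facts which give a meaning to the heat flow on $\cS'$ (cf.~\cite{BPV1,BCP}). Namely, $L$ and $P_t$ act on $\cS'$ by transposition, and $t\mapsto P_tf$ is weakly smooth on $[0,\infty)$ with derivative $-LP_tf$. For $t>0$, $P_tf$ is smooth in $(t,x)$ and has at most exponential growth in $x$. On functions of such growth, $P_t$ acts by convolution.

For a small constant $b>0$ and $0<t\le1$, define
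\[
\gamma_t(y)=(\delta/\chi)^{1/2}(y)\,t^{-d/2}e^{-b|y|^2/t},\qquad
\omega(y)=e^{-b|y|^2/4},\qquad T_th=|h|*\gamma_t .
\]
The character in $\gamma_t$ makes the integral kernel of $T_t$ symmetric with respect to $\mu$. Hence $\int(T_th)\,w\,d\mu=\int h\,T_tw\,d\mu$ for $h,w\ge0$.

\begin{lem}\label{lem-ker}
If $b$ is small enough, then for $0<t\le1$:
\begin{itemize}
\item[(i)] $\beta_t+p_t+t|\partial_tp_t|\lesssim\gamma_t$;
\item[(ii)] $|p_t(wy^{-1})-p_t(w)|\lesssim|y|\,t^{-1/2}\gamma_t(w)$ whenever $|y|\le\sqrt t$;
\item[(iii)] $\displaystyle\gamma_t\lesssim\int_{t/2}^1\Big(\frac ts\Big)^{1/2}\beta_s\,\frac{ds}s+\sqrt t\,\omega$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from~\eqref{gauss} with $|J|\le2$. For (ii), integrate~\eqref{gauss} with $|J|=1$ along a geodesic from $w$ to $wy^{-1}$. Its points $z$ satisfy $|z|^2\ge|w|^2/2-t$.

To prove (iii), suppose first that $|y|^2\le1/2$, and let $a=\max(t/2,|y|^2)$. The interval $a<s<2a$ contributes to the integral an amount comparable to $t^{-d/2}(a/t)^{-(d+1)/2}$, which dominates $\gamma_t(y)$. If $|y|^2>1/2$, then $|y|^2/t\ge1/(4t)+|y|^2/2$, whence $\gamma_t(y)\lesssim\sqrt t\,\omega(y)$.
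\end{proof}

We fix such a $b$. By~\eqref{young} and (iii), convolution with $\omega$ and the operators $T_t$ are uniformly bounded on $L^p$ for $1\le p\le\infty$. Moreover, (iii) and~\eqref{HL} show that
\begin{equation}\label{max}
T^*h:=\sup_{0<t\le1}T_th\lesssim Mh+|h|*\omega
\quad\text{is bounded on }L^p,\quad1<p\le\infty .
\end{equation}

\section{The Triebel--Lizorkin and Besov scales}\label{sec-spaces}

We consider measurable families $F=(F_t)_{0<t<1}$ of functions on $G$, and set $F_t=0$ for $t\ge1$. Write $L^q_*=L^q((0,1),dt/t)$. The letter $E$ stands for either of the mixed norm spaces defined by
\begin{align*}
\mathrm{(F)}\qquad&\|F_t\|_E=\big\|\,\|F_t(x)\|_{L^q_*}\big\|_p,&&1<p<\infty,\ 1\le q\le\infty,\\
\mathrm{(B)}\qquad&\|F_t\|_E=\big\|\,\|F_t\|_p\big\|_{L^q_*},&&1\le p,q\le\infty .
\end{align*}
Inside these norms $t$ is always the running variable.

\begin{defn}[\cite{BPV1}]
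Let $\alpha\ge0$, $m=[\alpha/2]+1$ and $W_t=(tL)^mP_t$. The space $X_\alpha$ consists of the $f\in\cS'$ for which
\[
\|f\|_{X_\alpha}=\|t^{-\alpha/2}W_tf\|_E+\|P_{1/2}f\|_p<\infty .
\]
It is the space $F^{p,q}_\alpha$ in case (F), and the space $B^{p,q}_\alpha$ in case (B).
\end{defn}

The dilation invariance of $dt/t$ and the inequalities of H\"older and Minkowski give, for $v>0$ and fixed $\eps>0$,
\begin{gather}
\|F_{vt}\|_E\le\|F_t\|_E,\label{dil}\\
\|t^\eps h\|_E\approx\|h\|_p,\qquad
\Big\|\int_0^1t^\eps|F_t|\,\frac{dt}t\Big\|_p\lesssim\|F_t\|_E.\label{hold}
\end{gather}
Our Hardy operator is
\[
(KF)_t=\int_0^1k(t/s)\,|F_s|\,\frac{ds}s,\qquad k(v)=\min(1,\sqrt v).
\]

\begin{lem}\label{lem-vec}
In both cases {\rm(F)} and {\rm(B)}:
\begin{itemize}
\item[(i)] $\|t^{-\alpha/2}(KF)_t\|_E\lesssim\|t^{-\alpha/2}F_t\|_E$ if $0<\alpha<1$;
\item[(ii)] $\|T_tF_t\|_E\lesssim\|F_t\|_E$.
\end{itemize}
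\end{lem}

\begin{proof}
For (i), substitute $s=vt$ and use Minkowski's inequality and~\eqref{dil}. This gives the constant $\int_0^\infty k(1/v)v^{\alpha/2}\,dv/v<\infty$.

In case (B), part (ii) is the uniform boundedness of $T_t$ on $L^p$. In case (F), let $\Phi(x)=\|F_t(x)\|_{L^q_*}$. If $q=\infty$, then $T_tF_t\le T^*\Phi$ and~\eqref{max} applies. If $q<\infty$, write $|F_t|=a_t^{1/q}\Phi^{1-1/q}$, where $a_t=|F_t|^q\Phi^{1-q}$ (zero where $\Phi=0$). Then $\int_0^1a_t\,dt/t=\Phi$. By H\"older's inequality $(T_tF_t)^q\le(T_ta_t)(T^*\Phi)^{q-1}$, so that
\[
\|T_tF_t\|_{L^q_*}\le H^{1/q}(T^*\Phi)^{1-1/q}\le H+T^*\Phi,\qquad H=\int_0^1T_ta_t\,\frac{dt}t .
\]
By symmetry and~\eqref{max}, every $w\ge0$ satisfies
\[
\int_GHw\,d\mu\le\int_G\Phi\,T^*w\,d\mu\lesssim\|\Phi\|_p\|w\|_{p'} .
\]
Thus $\|H\|_p+\|T^*\Phi\|_p\lesssim\|\Phi\|_p$.
\end{proof}

\section{Characterization by finite differences}\label{sec-diff}

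Let $\oD_yf(x)=f(xy^{-1})-f(x)$. The functionals of~\cite{BPV2} are
\begin{align*}
\sS^{{\rm loc},q}_\alpha f(x)&=\bigg(\int_0^1\Big[\frac1{u^\alpha V(u)}\int_{|y|<u}|\oD_yf(x)|\,d\rho(y)\Big]^q\frac{du}u\bigg)^{1/q},\\
\sA^{p,q}_\alpha(f)&=\bigg(\int_{|y|\le1}\Big[\frac{\|\oD_yf\|_p}{|y|^\alpha}\Big]^q\frac{d\rho(y)}{V(|y|)}\bigg)^{1/q},
\end{align*}
with essential suprema when $q=\infty$.

\begin{thm}\label{thm-diff}
Let $0<\alpha<1$ and $1\le q\le\infty$.
\begin{itemize}
\item[(i)] If $1<p<\infty$, then $\|f\|_{F^{p,q}_\alpha}\approx\|\sS^{{\rm loc},q}_\alpha f\|_p+\|f\|_p$.
\item[(ii)] If $1\le p\le\infty$, then $\|f\|_{B^{p,q}_\alpha}\approx\sA^{p,q}_\alpha(f)+\|f\|_p$.
\end{itemize}
Both statements hold for all $f\in\cS'$, the right-hand sides being infinite if $f\notin L^p$.
\end{thm}

\begin{proof}
Here $W_t=tLP_t=-t\,\partial_tP_t$. Put
\[
\Omega_tf(x)=\int_G|\oD_yf(x)|\,\beta_t(y)\,d\rho(y).
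\]

\step1 \emph{Differences control the heat flow.} Let $f\in L^p$. Since $\partial_tp_t$ has integral zero, $W_tf(x)=-\int\oD_yf(x)\,t\,\partial_tp_t(y)\,d\rho(y)$. Lemma~\ref{lem-ker}\,(i) and (iii) yield
\begin{equation}\label{point-1}
|W_tf|\lesssim(K\Omega f)_t+\sqrt t\,\big(|f|+|f|*\omega\big).
\end{equation}
Therefore, by Lemma~\ref{lem-vec}\,(i) and~\eqref{hold},
\begin{equation}\label{one}
\|f\|_{X_\alpha}\lesssim\|t^{-\alpha/2}\Omega_tf\|_E+\|f\|_p .
\end{equation}

\step2 \emph{The heat flow controls differences.} Let $f\in X_\alpha$, and define
\[
g_t=\int_0^1k(t/s)\,T_sW_sf\,\frac{ds}s+\sqrt t\,T_1P_1f,\qquad 0<t<1 .
\]
Integrating $-\partial_sP_{2s}f=2s^{-1}P_sW_sf$ we obtain
\begin{equation}\label{repr}
f=P_1(P_1f)+2\int_0^1P_sW_sf\,\frac{ds}s .
\end{equation}
Now $|P_sW_sf|\lesssim T_sW_sf$, and $\|s^{-\alpha/2}T_sW_sf\|_E\lesssim\|f\|_{X_\alpha}$ by Lemma~\ref{lem-vec}\,(ii). By~\eqref{hold}, the integral in~\eqref{repr} converges absolutely almost everywhere and $f\in L^p$. Using also Lemma~\ref{lem-vec}\,(i), we get
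\begin{equation}\label{two}
\|f\|_p+\|t^{-\alpha/2}g_t\|_E\lesssim\|f\|_{X_\alpha}.
\end{equation}
For $|y|\le\sqrt t$ and $0<s\le1$ we have
\[
|\oD_yP_sh(x)|\lesssim k(t/s)\big(T_sh(x)+T_sh(xy^{-1})\big).
\]
This follows from Lemma~\ref{lem-ker}\,(i) if $s\le t$, and from Lemma~\ref{lem-ker}\,(ii) if $s>t$. Applying it to each term of~\eqref{repr}, we find that for $x$ and $xy^{-1}$ outside a fixed null set
\begin{equation}\label{point-2}
|\oD_yf(x)|\lesssim g_t(x)+g_t(xy^{-1}),\qquad|y|\le\sqrt t .
\end{equation}

\step3 \emph{Proof of} (i). Averaging~\eqref{point-2} against $\beta_t\lesssim\gamma_t$ gives $\Omega_tf\lesssim g_t+T_tg_t$. So Lemma~\ref{lem-vec}\,(ii) and~\eqref{two} prove the converse of~\eqref{one}. In case (F), the substitution $t=u^2$ shows that
\[
\|t^{-\alpha/2}\Omega_tf\|_E=2^{1/q}\|\sS^{{\rm loc},q}_\alpha f\|_p .
\]

\step4 \emph{Proof of} (ii). Let $N_t$ be the norm of $y\mapsto\|\oD_yf\|_p$ in $L^q(\beta_t\,d\rho)$. The measure $\beta_t\,d\rho$ has mass one, so $\|\Omega_tf\|_p\le N_t$. Also $N_t\lesssim\|g_t\|_p$ by~\eqref{point-2}. Hence~\eqref{one} and~\eqref{two} give
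\[
\|f\|_{B^{p,q}_\alpha}\approx\|t^{-\alpha/2}N_t\|_{L^q_*}+\|f\|_p .
\]
If $q<\infty$, the weight $\int_0^1t^{-\alpha q/2}\beta_t(y)\,dt/t$ vanishes for $|y|\ge1$ and is $\lesssim|y|^{-\alpha q}/V(|y|)$, with equivalence when $|y|\le1/2$. Since $\|\oD_yf\|_p\lesssim\|f\|_p$ for $|y|\le1$, Fubini's theorem shows that the right-hand side above is comparable to $\sA^{p,q}_\alpha(f)+\|f\|_p$. If $q=\infty$, then $\|t^{-\alpha/2}N_t\|_{L^\infty_*}$ is the essential supremum of $|y|^{-\alpha}\|\oD_yf\|_p$ on $B_1$, and the same conclusion holds.
\end{proof}

\section{Density of test functions}\label{sec-dens}

From now on $1<p<\infty$, $\alpha\ge0$ and $m=[\alpha/2]+1$. By~\eqref{young} and~\eqref{gauss}, $X_JP_t$ is bounded on $L^p$ for all $J$ and all $t>0$.

\begin{lem}\label{lem-basic}
The following hold.
\begin{itemize}
\item[(i)] Each $P_s$, acting in the variable $x$, is a contraction of $E$, and hence of $X_\alpha$.
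\item[(ii)] If $\sigma>0$, then $\|t^\sigma P_th\|_E\lesssim\|h\|_p$.
\item[(iii)] Every $f\in X_\alpha$ can be written as $h_0+Lh_1$ with $h_0,h_1\in L^p$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is clear in case (B). In case (F) it follows from the pointwise bound $\|P_sF_t\|_{L^q_*}\le P_s(\|F_t\|_{L^q_*})$. Part (ii) is Lemma~\ref{lem-vec}\,(ii) with $F_t=t^\sigma h$. For (iii), Taylor's formula for $t\mapsto P_tf$ at $t=1$ reads
\[
f=\sum_{j=0}^m\frac1{j!}L^jP_{1/2}(P_{1/2}f)+\frac1{m!}\,L\int_0^1W_sf\,ds .
\]
The sum lies in $L^p$, and so does the integral, by~\eqref{hold}.
\end{proof}

\begin{thm}\label{thm-dens}
If $\alpha\ge0$, $1<p<\infty$ and $1\le q<\infty$, then $C_c^\infty(G)$ is dense in $F^{p,q}_\alpha$ and in $B^{p,q}_\alpha$.
\end{thm}

\begin{proof}
\emph{Step 1.} Finite sums of products $\psi(t)h(x)$ are dense in $E$, and $P_s$ is strongly continuous on $L^p$. By Lemma~\ref{lem-basic}\,(i), $P_s$ is then strongly continuous on $E$. It commutes with $W_t$, so $P_sf\to f$ in $X_\alpha$ as $s\to0$, for every $f\in X_\alpha$.

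\step2 It remains to approximate $u=P_sf$ for fixed $s>0$. This function is smooth, and $X_Ju\in L^p$ for all $J$ by Lemma~\ref{lem-basic}\,(iii). Lemma~\ref{lem-basic}\,(ii), with $\sigma=m-\alpha/2$, gives
\[
\|\varphi\|_{X_\alpha}\lesssim\|L^m\varphi\|_p+\|\varphi\|_p .
\]
In particular $C_c^\infty(G)\subset X_\alpha$. Take $\eta\in C_c^\infty(B_1)$ with $\int\eta\,d\rho=1$, and put $\eta_R=\mathbf 1_{B_R}*\eta$, as in~\cite{BPV2}. Then $\eta_R\in C_c^\infty(G)$, $\eta_R=1$ on $B_{R-1}$, and $|X_J\eta_R|\le\int|X_J\eta|\,d\rho$. By the Leibniz rule,
\[
\|u-\eta_Ru\|_{X_\alpha}\lesssim\sum_{|J|\le2m}\|\mathbf 1_{G\setminus B_{R-1}}X_Ju\|_p\longrightarrow0
\qquad\text{as }R\to\infty.\qedhere
\]
\end{proof}

\section{Isomorphism properties}\label{sec-iso}

Fix any $c>0$ and put $A=L+cI$. Fractional powers on $L^p$ have their usual meaning~\cite{Kom}. In particular,
\begin{equation}\label{neg}
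A^{-\nu}=\frac1{\Gamma(\nu)}\int_0^\infty s^{\nu-1}e^{-cs}P_s\,ds,\qquad\nu>0 .
\end{equation}
Since $X_0$ need not consist of functions, we work in the space $\cH=\bigcup_{j\ge0}A^jL^p\subset\cS'$. It contains every $X_\alpha$ by Lemma~\ref{lem-basic}\,(iii). For $f\in\cH$ and $t>0$, $P_tf$ lies in the $L^p$-domain of every power of $L$.

Let $B$ be a real power of $A$ or a nonnegative power of $L$. For $f=A^jh$ with $h\in L^p$, set $Bf=A^{j+n}(BA^{-n}h)$ with $n$ a large integer. Then $P_tBf=BP_tf$ for all $t>0$. This identity determines $Bf$, so the definition is unambiguous. It also shows that the real powers of $A$ form a group of bijections of $\cH$.

For $f\in\cH$ and $\sigma>0$, put
\[
[f]_\sigma=\|t^\sigma P_tf\|_E\in[0,\infty].
\]

\begin{lem}\label{lem-lift}
For $\sigma,\nu>0$, $\alpha\ge0$ and $f\in\cH$:
\begin{itemize}
\item[(i)] $\|P_{1/2}f\|_p\lesssim[f]_\sigma$;
\item[(ii)] $[A^\nu f]_{\sigma+\nu}\approx[f]_\sigma$;
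\item[(iii)] $\|f\|_{X_\alpha}\approx[A^mf]_{m-\alpha/2}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $1/8<s<1/4$ we have $p_{1/2-s}\lesssim\gamma_1$, so $|P_{1/2}f|\lesssim T_1P_sf$. Integrate in $s$ and use~\eqref{hold}.

(ii) By Lemma~\ref{lem-ker}\,(i),
\begin{equation}\label{half}
|P_{2t}f|+t\,|P_{2t}Af|\lesssim T_tP_tf,\qquad0<t<1 .
\end{equation}
Together with Lemma~\ref{lem-vec}\,(ii) and~\eqref{dil}, this gives $[Af]_{\sigma+1}\lesssim[f]_\sigma$. Next we show that
\begin{equation}\label{down}
[A^{-\nu}f]_\sigma\lesssim[f]_{\sigma+\nu}.
\end{equation}
Split the integral~\eqref{neg} at $s=1$. For $s>1$, Lemma~\ref{lem-basic}\,(ii) and part (i) give $[P_sf]_\sigma\lesssim\|P_{1/2}f\|_p\lesssim[f]_{\sigma+\nu}$, which handles that part. For $s<1$, put $F_t=t^{\sigma+\nu}T_tP_tf$, so that $\|F_t\|_E\lesssim[f]_{\sigma+\nu}$. By~\eqref{half} and the substitution $s=vt$,
\[
t^\sigma\int_0^1s^{\nu-1}|P_{t+s}f|\,ds\lesssim\int_0^\infty\frac{v^{\nu-1}}{(1+v)^{\sigma+\nu}}\,F_{(1+v)t/2}\,dv ,
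\]
and~\eqref{down} follows from~\eqref{dil}.

Applied to $A^\nu f$, estimate~\eqref{down} is one half of (ii). For the other half, take an integer $n>\nu$. Then
\[
[A^\nu f]_{\sigma+\nu}=[A^{-(n-\nu)}A^nf]_{\sigma+\nu}\lesssim[A^nf]_{\sigma+n}\lesssim[f]_\sigma .
\]

(iii) Let $\sigma=m-\alpha/2$, so that $\|f\|_{X_\alpha}=[L^mf]_\sigma+\|P_{1/2}f\|_p$. By~\eqref{neg}, $cA^{-1}$ is an average of the operators $P_s$. Hence it increases neither $[\,\cdot\,]_\sigma$ nor $\|P_{1/2}\cdot\|_p$. Since $L^m=(I-cA^{-1})^mA^m$, part (i) gives
\[
\|f\|_{X_\alpha}\le2^m[A^mf]_\sigma+c^{-m}\|P_{1/2}A^mf\|_p\lesssim[A^mf]_\sigma .
\]
Conversely, $P_th=P_1h+\int_t^1P_sLh\,ds$ for $h\in\cH$. With $F_s=s^\sigma|P_sLh|$, this implies
\[
t^\sigma|P_th|\le t^\sigma|P_1h|+\int_1^\infty v^{-\sigma}F_{vt}\,\frac{dv}v ,
\]
so that $[h]_\sigma\lesssim\|P_1h\|_p+[Lh]_\sigma$. Apply this to $h=L^jf$ for $j=m-1,\dots,0$, noting that $\|P_1L^jf\|_p\lesssim\|P_{1/2}f\|_p$. We obtain $[L^jf]_\sigma\lesssim\|f\|_{X_\alpha}$ for $0\le j\le m$, and hence $[A^mf]_\sigma\lesssim\|f\|_{X_\alpha}$.
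\end{proof}

\begin{thm}\label{thm-iso}
Let $\alpha,\gamma\ge0$, $1<p<\infty$, $1\le q\le\infty$ and $c>0$. In both scales, $(L+cI)^{\gamma/2}$ is an isomorphism of $X_{\alpha+\gamma}$ onto $X_\alpha$, with inverse $(L+cI)^{-\gamma/2}$. Moreover, $L^\gamma(L+cI)^{-\gamma}$ is bounded on $X_\alpha$.
\end{thm}

\begin{proof}
\emph{Step 1.} Since $0<m-\alpha/2\le1$, Lemma~\ref{lem-lift}\,(ii) and (iii) give
\[
\|f\|_{X_\alpha}\approx[A^{1+\alpha/2}f]_1,\qquad f\in\cH .
\]
Consequently $\|A^{\gamma/2}f\|_{X_\alpha}\approx\|f\|_{X_{\alpha+\gamma}}$ on $\cH$. As $A^{\gamma/2}$ is a bijection of $\cH$, and $\cH$ contains both spaces, the first assertion follows.

\step2 The binomial coefficients $\binom\gamma j$ are absolutely summable, and
\[
L^\gamma A^{-\gamma}=\sum_{j=0}^\infty(-1)^j\binom\gamma j(cA^{-1})^j .
\]
This holds on $L^2\cap L^p$ by the spectral theorem, hence on $L^p$ and on $\cH$. Each $(cA^{-1})^j$ is an average of the operators $P_s$, $s\ge0$. So $L^\gamma A^{-\gamma}$ is the integral of $P_s$ against a finite signed measure on $[0,\infty)$. By Lemma~\ref{lem-basic}\,(i) and Minkowski's inequality, it is bounded on $X_\alpha$.
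\end{proof}

\section{Final remarks}

The proof of Theorem~\ref{thm-diff} contains one more description of $X_\alpha$ for $0<\alpha<1$. A function $f\in L^p$ belongs to $X_\alpha$ if and only if~\eqref{point-2} holds for some nonnegative family with $\|t^{-\alpha/2}g_t\|_E<\infty$. Necessity is Step~2, and sufficiency follows from Steps~1 and~3. Thus $X_\alpha$ is an inhomogeneous Haj\l asz space of the kind considered in~\cite{KYZ,GKZ}.

In that proof, the restriction $1<p<\infty$ for the Triebel--Lizorkin scale enters only through Lemma~\ref{lem-vec}\,(ii), where the maximal theorem is applied in $L^p$ and in $L^{p'}$. The present argument does not reach $F^{1,q}_\alpha$ with $q>1$, a case which is also outside the results of~\cite{BPV2}.

\end{document}
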